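\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper, total={6in, 9in}]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ann}{\operatorname{Ann}}

\newtheorem{theoremA}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\title{A Direct Proof of the Dual Generator Theorem for Connected Sums of Graded Artinian Gorenstein Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A. Iarrobino, C. McDaniel, and A. Seceleanu characterized connected sums of graded Artinian Gorenstein algebras by their Macaulay dual generators. We give a short proof of both directions of their theorem, for any field and any positive grading. It uses only the non-degeneracy of the multiplication pairing. The Gorenstein property of the connected sum, an ingredient of the original proof, becomes a corollary. From this corollary we also obtain short proofs of their two theorems on Lefschetz properties.
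\end{abstract}

\noindent{\small\textbf{Keywords}: connected sum, fibered product, Gorenstein algebra, Macaulay duality, Lefschetz property. \textbf{Mathematics Subject Classification}: 13H10, 13E10.}

\section{Introduction.}

Suppose that two graded Artinian Gorenstein (AG) algebras $A$ and $B$ of socle degree $d$ map onto a third AG algebra $T$ of socle degree $k<d$. The pairs in $A\oplus B$ whose entries agree in $T$ form the fibered product $A\times_TB$. Dividing by the pair of Thom classes of the two maps gives the connected sum $A\#_TB$. The construction is due, in the setting of local rings, to H. Ananthnarayan, L. Avramov, and W.F. Moore \cite{AAM}, who showed that the result is again Gorenstein.

An AG algebra is determined by a single form, its Macaulay dual generator. The main theorem of A. Iarrobino, C. McDaniel, and A. Seceleanu \cite[Theorem 1 = Theorem 4.6]{IMS} says which differences of forms correspond to connected sums. Here $Q$ is a positively graded polynomial ring, acting by contraction on its dual $R$.

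\begin{theoremA}\label{thm:A}
Let $k<d$. Take linearly independent forms $F,G\in R_d$ and an element $\tau\in Q_{d-k}$ such that
\begin{enumerate}[(a)]
\item $\tau\circ F$ and $\tau\circ G$ are the same non-zero form $H$, and
\item $\Ann(H)=\Ann(F)+\Ann(G)$.
\end{enumerate}
Put $A=Q/\Ann(F)$, $B=Q/\Ann(G)$, and $T=Q/\Ann(H)$, oriented by $F$, $G$, and $H$. The projections $A\to T$ and $B\to T$ have the residue classes of $\tau$ as their Thom classes, and
\[
A\times_TB\cong \frac{Q}{\Ann(F)\cap\Ann(G)},\qquad A\#_TB\cong\frac{Q}{\Ann(F-G)}.
\]
Conversely, the data defining any connected sum of graded AG algebras come, up to isomorphism, from such $Q$, $F$, $G$, and $\tau$.
\end{theoremA}

The proof in \cite{IMS} is indirect. It develops Gysin maps, and uses them to characterize $A\#_TB$ by an exact sequence and to compute its socle. It also shows that $A\times_TB$ is level, and describes the Gorenstein quotients of level algebras by generalized Thom classes. These results together force the dual generator of $A\#_TB$ to be a combination of $F$ and $G$. We know of no other proof; later work such as \cite{ADG} quotes the theorem from \cite{IMS}.

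Our proof needs none of these steps, because $\Ann(F-G)$ can be computed outright. If $q\circ F=q\circ G$, then this common value is a linear functional on $T$ by (b). So it equals $p\circ H$ for some $p$, and $q-p\tau$ annihilates both $F$ and $G$.

The closest earlier argument concerns $T=\F$. For complex forms in disjoint sets of variables, W. Buczy\'nska, J. Buczy\'nski, J. Kleppe, and Z. Teitler \cite[Lemma 1.12]{BBKT} observe that $q\circ F=q\circ G$ is a constant $c$, and subtract $c\tau$ from $q$; they refer also to \cite[Lemma 3.27]{Kl}. We extend their argument by letting duality on $T$ supply a polynomial in place of the constant. The presentation of the fibered product is classical (see \cite[\S1]{AAM}). For the converse we follow \cite{IMS} in starting from a presentation of $A\times_TB$, but we obtain $F$ and $G$ simply by pulling back the orientations.

The other two principal results of \cite{IMS} concern the strong and weak Lefschetz properties (SLP and WLP). They too have short proofs, which are not needed for Theorem \ref{thm:A}. In both statements the notation is that of Definition \ref{def:CS}, and $\F$ is infinite, as in \cite[\S5]{IMS}.

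\begin{theoremA}\label{thm:B}
Let $\F$ have characteristic zero or greater than $d$. Let $B=T[x]/(x^{d-k+1})$ with $\deg x=1$, let $\pi_B$ be evaluation at $x=0$, and assume $\pi_A(\tau_A)=0$. If $A$ and $T$ have the SLP, then so do $A\times_TB$ and $A\#_TB$.
\end{theoremA}

\begin{theoremA}\label{thm:C}
If $A$ and $B$ have the SLP and $k<\lfloor d/2\rfloor$, then $A\times_TB$ and $A\#_TB$ have the WLP.
\end{theoremA}

Theorem \ref{thm:B} is \cite[Theorem 5.12]{IMS}, without the assumption that $\F$ is algebraically closed; that assumption was already removed in \cite[\S8]{IMMSW}. Both papers use a flat family. We keep the rescaling of $x$ from \cite{IMS} and replace the family by a determinant. Theorem \ref{thm:C} slightly extends \cite[Theorem 5.21]{IMS}, which requires standard gradings and $k<\lfloor (d-1)/2\rfloor$. The comparison with $A\oplus B$ in its proof appears, for the middle degrees, there and in \cite[\S3]{ADF}.

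\medskip
Section \ref{sect:Pre} recalls the definitions. Section \ref{sect:MDG} proves Theorem \ref{thm:A}, and Section \ref{sect:LP} proves Theorems \ref{thm:B} and \ref{thm:C}.

\paragraph{Notation.} The field $\F$ is arbitrary until Section \ref{sect:LP}. Algebras are commutative and non-negatively graded, with degree zero part $\F$, and need not be generated in degree one. Algebra maps preserve degrees.

\section{Preliminaries.}\label{sect:Pre}

\subsection{Oriented AG Algebras.}

An \emph{oriented AG algebra} of socle degree $d$ is a finite dimensional graded algebra $A$ with a linear functional $\int_A\colon A\to\F$, zero outside degree $d$, for which the pairing $(a,a')\mapsto\int_Aaa'$ is non-degenerate. This is the usual reformulation of having a one dimensional socle $A_d$ with a chosen isomorphism $A_d\cong\F$. Since $A$ has finite dimension, non-degeneracy means that
\begin{equation}\label{eq:dual}
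\text{every linear functional on $A$ is $\textstyle a'\mapsto\int_Aaa'$ for a unique $a\in A$.}
\end{equation}
In particular, a map $\pi_A\colon A\to T$ to an oriented AG algebra of socle degree $k$ determines a unique $\tau_A\in A_{d-k}$, its \emph{Thom class}, with
\begin{equation}\label{eq:Thom}
\int_A\tau_Aa=\int_T\pi_A(a)\qquad\text{for all }a\in A.
\end{equation}

\subsection{Fibered Products and Connected Sums.}

\begin{definition}\label{def:CS}
Let $A$, $B$, $T$ be oriented AG algebras of socle degrees $d$, $d$, $k$, where $k<d$. Let $\pi_A\colon A\to T$ and $\pi_B\colon B\to T$ be surjections, with Thom classes $\tau_A$ and $\tau_B$. The \emph{fibered product} is
\[
A\times_TB=\{(a,b)\in A\oplus B\mid \pi_A(a)=\pi_B(b)\}.
\]
When it contains $(\tau_A,\tau_B)$, the \emph{connected sum} is $A\#_TB=(A\times_TB)/\langle(\tau_A,\tau_B)\rangle$.
\end{definition}

Because $\pi_A$ and $\pi_B$ are surjective, $A\times_TB$ projects onto both $A$ and $B$.

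\section{Macaulay Dual Generators.}\label{sect:MDG}

Let $Q=\F[x_1,\dots,x_r]$, with variables of positive degrees, and let $R=\F[X_1,\dots,X_r]$ be the dual divided power algebra. For $F\in R$ and $q\in Q$, write $F(q)$ for the constant term of the contraction $q\circ F$. The monomial bases of $Q$ and $R$ are dual to each other. So we may regard elements of $R$ as linear functionals on $Q$, and $R_d$ consists of all the functionals that vanish outside degree $d$. In these terms
\begin{equation}\label{eq:contract}
(p\circ F)(q)=F(pq),\qquad\text{so}\qquad \Ann(F)=\{p\in Q\mid F(pq)=0\text{ for all }q\in Q\}.
\end{equation}
Macaulay's correspondence can be read off from this description of $\Ann(F)$.
\begin{enumerate}
\item[(M1)] A non-zero $F\in R_d$ descends to a functional on $Q/\Ann(F)$, and makes it an oriented AG algebra of socle degree $d$.
\item[(M2)] If $\alpha\colon Q\to A$ is a surjection onto an oriented AG algebra of socle degree $d$, then $F(q)=\int_A\alpha(q)$ defines a non-zero $F\in R_d$ with $\Ann(F)=\ker\alpha$.
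\end{enumerate}

\subsection{Characterization of the connected sum.}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $I=\Ann(F)$ and $J=\Ann(G)$, so that $T=Q/(I+J)$ by (b).

\medskip\noindent\emph{Thom classes.} By (a) and \eqref{eq:contract} we have $F(\tau q)=H(q)=G(\tau q)$ for all $q\in Q$. This is \eqref{eq:Thom} for $\tau_A=\tau+I$ and $\tau_B=\tau+J$.

\medskip\noindent\emph{Fibered product.} The map $Q\to A\times_TB$, $q\mapsto(q+I,q+J)$, has kernel $I\cap J$. It is surjective: if $(p+I,q+J)$ lies in $A\times_TB$, then $p-q=u+v$ with $u\in I$ and $v\in J$, and $p-u=q+v$ is a preimage. Hence $A\times_TB\cong Q/(I\cap J)$.

\medskip\noindent\emph{Connected sum.} The same map sends $\tau$ to $(\tau_A,\tau_B)$, so we must show that
\begin{equation}\label{eq:key}
\Ann(F-G)=(I\cap J)+(\tau).
\end{equation}
The inclusion $\supseteq$ follows from (a). For the other, let $q\in\Ann(F-G)$ and put $P=q\circ F=q\circ G$. By \eqref{eq:contract} the functional $P$ vanishes on $I$ and on $J$, so it descends to $T$. Applying \eqref{eq:dual} to $T$, whose orientation is $H$, we get $P=p\circ H$ for some $p\in Q$. Then
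\[
(q-p\tau)\circ F=P-p\circ H=0\qquad\text{and}\qquad (q-p\tau)\circ G=P-p\circ H=0.
\]
Thus $q-p\tau\in I\cap J$, which proves \eqref{eq:key}.

\medskip\noindent\emph{Converse.} Given a connected sum $A\#_TB$, choose a graded polynomial ring $Q$ with a surjection $\phi=(\alpha,\beta)\colon Q\to A\times_TB$, and choose $\tau\in Q_{d-k}$ with $\phi(\tau)=(\tau_A,\tau_B)$. The maps $\alpha$, $\beta$, and $\gamma=\pi_A\alpha=\pi_B\beta$ are onto $A$, $B$, and $T$. Let $F$, $G$, and $H$ be the forms attached to them by (M2). Then $\alpha$, $\beta$, $\gamma$ identify $Q/\Ann(F)$, $Q/\Ann(G)$, $Q/\Ann(H)$, their orientations, and their projections with the given data.

By \eqref{eq:Thom} we have $F(\tau q)=H(q)=G(\tau q)$ for all $q$, which is (a). Condition (b) reads $\ker\gamma=\ker\alpha+\ker\beta$, and $\supseteq$ is clear. If $\gamma(q)=0$, then $(\alpha(q),0)$ lies in $A\times_TB$, so it equals $\phi(v)$ for some $v\in Q$. Now $q-v\in\ker\alpha$ and $v\in\ker\beta$, which gives $\subseteq$. Finally, if $F$ and $G$ were proportional, then (b) would give $\Ann(F)=\Ann(H)$, contradicting $k<d$.
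\end{proof}

The Gorenstein property, proved by a socle computation in \cite[Theorem 2.8]{AAM} and \cite[Lemma 3.8]{IMS}, was not used above. In the present setting it now follows, together with the orientation recorded in \cite[Lemma 2.13]{ADG}.

\begin{corollary}\label{cor:Gor}
Every connected sum $C=A\#_TB$ is an AG algebra of socle degree $d$, oriented by $\int_C\overline{(a,b)}=\int_Aa-\int_Bb$.
\end{corollary}

\begin{proof}
Write $C=Q/\Ann(F-G)$ by Theorem \ref{thm:A}, and apply (M1) to $F-G\neq0$.
\end{proof}

\begin{example}
Equation \eqref{eq:key} can fail without (b). In $Q=\F[x,y]$ take $\tau=x^2$, and let $F=X^2+Y^2$ and $G=X^2$. Then (a) holds with $H=1$. The element $q=x$ annihilates $F-G$, but $P=X$ is not a contraction of $H$, and $x\notin (I\cap J)+(\tau)$.
\end{example}

\section{Lefschetz Properties.}\label{sect:LP}

From now on $\F$ is infinite. A linear form $\ell$ in a graded Artinian algebra $A$ is \emph{strong Lefschetz} if every map $\times\ell^m\colon A_i\to A_{i+m}$ has maximal rank, and \emph{weak Lefschetz} if this holds for $m=1$. The SLP and the WLP assert that such a form exists.

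Let $A$ be oriented AG of socle degree $d$. Then $\ell$ is strong Lefschetz exactly when $\times\ell^{d-2i}\colon A_i\to A_{d-i}$ is bijective for all $i\le d/2$. Equivalently, each form $(u,v)\mapsto\int_A\ell^{d-2i}uv$ on $A_i$ is non-degenerate. Factoring these bijections shows that for such an $\ell$,
\begin{equation}\label{eq:range}
\times\ell^m\colon A_i\to A_{i+m}\ \text{ is injective if }2i+m\le d,\text{ and surjective if }2i+m\ge d.
\end{equation}
The strong Lefschetz elements form a Zariski open subset of $A_1$. We choose general elements below using the fact that two non-empty open subsets of an $\F$-vector space meet.

\subsection{Strong Lefschetz property of a connected sum.}

We quote one standard result. It is due to R. Stanley \cite{St} in characteristic zero; for positive characteristic see \cite[Proposition 2.3 and Theorem 3.6(ii)]{Cook}.

\begin{fact}\label{fact:CI}
If the characteristic of $\F$ is zero or greater than $a+b-2$, then $x+y$ is strong Lefschetz for the standard graded algebra $\F[x,y]/(x^a,y^b)$.
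\end{fact}

Now let $\ell_T$ be strong Lefschetz for an oriented AG algebra $T$ of socle degree $k$. The algebra $T[x]/(x^m)$ is AG of socle degree $k+m-1$; its standard orientation applies $\int_T$ to the coefficient of $x^{m-1}$. With $y$ acting as $\ell_T$, the $\F[y]$-module $T$ is a direct sum of modules $\F[y]/(y^{k-2i+1})$ generated in degrees $i\le k/2$ (the primitive decomposition). Hence $T[x]/(x^m)$ is a direct sum of modules $\F[x,y]/(x^m,y^{k-2i+1})$, all centered at degree $(k+m-1)/2$. So Fact \ref{fact:CI} gives, in characteristic zero or greater than $k+m-1$, that
\begin{equation}\label{eq:tensor}
\ell_T+x\ \text{ is strong Lefschetz for }T[x]/(x^m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $n=d-k$ and $D=A\times_TB$. The orientation of $B$ is $c$ times the standard one for some $c\neq0$, so $\tau_B=c^{-1}x^n$. Thus $\pi_B(\tau_B)=0=\pi_A(\tau_A)$, and $C=A\#_TB$ is defined. Identify $a\in A$ with $(a,\pi_A(a))$ and $w\in xB$ with $(0,w)$. Then $D=A\oplus xB$ as a vector space, and $xB$ is an ideal with quotient $A$. Since $\pi_A$ is surjective, we can choose a strong Lefschetz element $\ell_A$ for $A$ such that $\ell_T=\pi_A(\ell_A)$ is strong Lefschetz for $T$. Set $\ell=(\ell_A,\ell_T+x)\in D_1$.

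\medskip\noindent\emph{Fibered product.} The ideal $xB$ is a copy of $T[x]/(x^n)$ with degrees raised by one. By \eqref{eq:tensor} and \eqref{eq:range}, the map $\times\ell^m$ on $(xB)_i$ is injective if $2i+m\le d+1$, and surjective if $2i+m\ge d+1$. Compare this with \eqref{eq:range} for $A$. For every $i$ and $m$, the maps on the ideal and on the quotient are both injective or both surjective. Hence $\ell$ is strong Lefschetz for $D$.

\medskip\noindent\emph{Connected sum.} Let $U=Tx\oplus\dots\oplus Tx^{n-1}$ and $W=A\oplus U\subset D$. In $C$ we have $\pi_A(a)x^n=-c\,\tau_Aa$ for all $a\in A$, so $W$ maps onto $C$. For $s\in\F^\times$, let $\sigma_s$ be the automorphism $(a,b(x))\mapsto(a,b(sx))$ of $D$; it preserves $W$. Fix $i\le d/2$. For $u,v\in W_i$, write $\ell^{d-2i}uv=(a,b)$, and put $\Phi(u,v)=\int_Aa$ and $\Psi(u,v)=\int_Bb$. By Corollary \ref{cor:Gor},
\begin{equation}\label{eq:pencil}
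\int_C\sigma_s(\ell)^{d-2i}\,\sigma_s(u)\,\sigma_s(v)=\Phi(u,v)-s^n\,\Psi(u,v).
\end{equation}
The form $\Phi$ is non-degenerate on $A_i$, and it vanishes when either argument lies in $U_i$. The form $\Psi$ is non-degenerate on $U_i$. Indeed, if $U_i\ne0$, then multiplication by $x$ identifies $B'_{i-1}$ with $U_i$, where $B'=T[x]/(x^{n-1})$ has socle degree $d-2$. We have
\[
\Psi(xu,xv)=c\int_{B'}(\ell_T+x)^{(d-2)-2(i-1)}uv,
\]
so \eqref{eq:tensor} applies. On $W_i=A_i\oplus U_i$, the form \eqref{eq:pencil} therefore has a matrix
\[
\begin{pmatrix}M&0\\0&0\end{pmatrix}-s^n\begin{pmatrix}*&*\\ *&N\end{pmatrix}
\qquad\text{with $M$ and $N$ invertible,}
\]
where the two displayed matrices do not depend on $s$. Dividing the lower rows by $-s^n$ and then setting $s=0$ leaves the determinant $\det M\det N\neq0$. So the determinant of \eqref{eq:pencil} is a non-zero polynomial in $s$. Choose $s\ne0$ at which these polynomials, for all $i\le d/2$, are non-zero. Since $\sigma_s(W_i)$ maps onto $C_i$, the image of $\sigma_s(\ell)$ is strong Lefschetz for $C$.
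\end{proof}

\subsection{Weak Lefschetz property of connected sums.}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $D=A\times_TB$ and $h=\lfloor d/2\rfloor$. As $d-k>k$, both Thom classes map to zero in $T$, so $C=A\#_TB$ is defined. Since $D_1$ projects onto $A_1$ and $B_1$, some $\ell\in D_1$ has two strong Lefschetz components.

For $i<h$, multiplication by $\ell$ is injective on $A_i\oplus B_i$ by \eqref{eq:range}, hence on the subspace $D_i$. For $i\ge h$ we have $T_i=0$, so $D_i=A_i\oplus B_i$, and $\times\ell\colon D_i\to D_{i+1}$ is surjective by \eqref{eq:range}. Thus $D$ has the WLP.

Surjectivity for $i\ge h$ passes to the quotient $C$. For $i<h$, Corollary \ref{cor:Gor} shows that $\times\ell\colon C_i\to C_{i+1}$ is the transpose of $\times\ell\colon C_{d-i-1}\to C_{d-i}$. The latter is surjective because $d-i-1\ge h$, so the former is injective. Thus $C$ has the WLP.
\end{proof}

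\begin{remark}
For odd $d\ge3$ the bound on $k$ is sharp. The connected sum of two copies of $\F[x]/(x^{2t})$ over $\F[z]/(z^t)$, with $t\geq2$, has $d=2t-1$ and $k=\lfloor d/2\rfloor$, and it fails the WLP \cite[Proposition 5.22]{IMS}.
\end{remark}

\begin{thebibliography}{IMMSW}

\bibitem[AAM]{AAM} H. Ananthnarayan, L.L. Avramov, and W.F. Moore, \emph{Connected sums of Gorenstein local rings}, J. Reine Angew. Math. 667 (2012), 149--176.

\bibitem[ADF+]{ADF} N. Altafi, R. Dinu, S. Faridi, S.K. Masuti, R.M. Mir\'o-Roig, A. Seceleanu, and N. Villamizar, \emph{Artinian Gorenstein algebras with binomial Macaulay dual generator}, arXiv:2502.18149.

\bibitem[ADG+]{ADG} N. Altafi, R. Di Gennaro, F. Galetto, S. Grate, R.M. Mir\'o-Roig, U. Nagel, A. Seceleanu, and J. Watanabe, \emph{Betti numbers for connected sums of graded Gorenstein Artinian algebras}, arXiv:2401.10492.

\bibitem[BBKT]{BBKT} W. Buczy\'nska, J. Buczy\'nski, J. Kleppe, and Z. Teitler, \emph{Apolarity and direct sum decomposability of polynomials}, Michigan Math. J. 64 (2015), 675--719; arXiv:1307.3314.

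\bibitem[Co]{Cook} D. Cook II, \emph{The Lefschetz properties of monomial complete intersections in positive characteristic}, J. Algebra 369 (2012), 42--58; arXiv:1111.4979.

\bibitem[IMMSW]{IMMSW} A. Iarrobino, P. Macias Marques, C. McDaniel, A. Seceleanu, and J. Watanabe, \emph{Cohomological blow ups of graded Artinian Gorenstein algebras along surjective maps}, arXiv:2109.05065.

\bibitem[IMS]{IMS} A. Iarrobino, C. McDaniel, and A. Seceleanu, \emph{Connected sums of graded Artinian Gorenstein algebras and Lefschetz properties}, J. Pure Appl. Algebra 226 (2022), 106787; arXiv:1904.06297.

\bibitem[Kl]{Kl} J. Kleppe, \emph{Additive splittings of homogeneous polynomials}, thesis, University of Oslo, 2005; arXiv:1307.3532.

\bibitem[St]{St} R.P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.

\end{thebibliography}

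\end{document}
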